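\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathcal{H}^{\alpha}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ffi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\scal}[1]{\left\langle#1\right\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{maintheorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Prolate series and spectral gaps]{Mean convergence of prolate
spheroidal series through spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boulsane, Jaming and Souabni that
determines the exponents $p$ for which expansions in weighted and in circular
prolate spheroidal wave functions converge in $L^p$.

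Both families diagonalize a bounded perturbation of a classical
Sturm--Liouville operator whose eigenvalues grow quadratically. This fact,
Parseval's identity and a crude $L^p$ bound are enough to compare their partial
sums with those of Jacobi or Bessel series. The proof uses neither the
recurrence satisfied by the coefficients of the prolates nor the theory of
Muckenhoupt weights.
\end{abstract}

\maketitle

\section{Introduction}

The prolate spheroidal wave functions of Landau, Pollak and Slepian
\cite{SP,LP} are the band-limited functions that keep the largest share of their
energy in a given interval. They arise from an integral operator, but they are
also the eigenfunctions of the Legendre operator perturbed by the potential
$c^2x^2$. We consider two generalizations that share this feature. Throughout,
$\alpha>-1/2$ and $c>0$ are fixed.

The first one is due to Wang and Zhang \cite{WZ}. Let $I=(-1,1)$ and
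$\omega_\alpha(x)=(1-x^2)^\alpha$. The \emph{weighted prolates}
$\Psi_{n,c}^{(\alpha)}$ are the common eigenfunctions of
$f\mapsto\int_Ie^{icxy}f(y)\omega_\alpha(y)\dd y$ and of
\begin{equation}\label{eq:SLw}
-\frac1{\omega_\alpha}\frac{\mathrm d}{\mathrm dx}\,\omega_{\alpha+1}
\frac{\mathrm d}{\mathrm dx}+c^2x^2 .
\end{equation}
They are smooth on $[-1,1]$ and, once normalized, form an orthonormal basis of
$L^2(I,\omega_\alpha)$.

The second one is due to Slepian \cite{Sl} and involves the Hankel transform
\[
\hh f(x)=\int_0^\infty\sqrt{xy}\,J_\alpha(xy)f(y)\dd y,
\]
a unitary involution of $L^2(0,\infty)$. Let $(\theta_n)$ be the orthonormal
basis of $L^2(0,1)$ formed by the common eigenfunctions of
$f\mapsto\int_0^1\sqrt{cxy}\,J_\alpha(cxy)f(y)\dd y$ and of
\begin{equation}\label{eq:SLc}
-\frac{\mathrm d}{\mathrm dx}(1-x^2)\frac{\mathrm d}{\mathrm dx}
+\frac{\alpha^2-1/4}{x^2}+c^2x^2 ,
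\end{equation}
and extend $\theta_n$ by zero. The \emph{circular prolates} are the functions
$\psi_{n,c}^{(\alpha)}(x)=\sqrt c\,(\hh\theta_n)(cx)$. They form an orthonormal
basis of $B_{c,2}^\alpha$, where
\[
B_{c,p}^\alpha=\{f\in L^p(0,\infty):\ \supp\hh f\subset[0,c]\}
\]
and $\hh f$ is taken in the sense of distributions. As in
\cite[Sections 4 and 5]{BJS}, both families are numbered by increasing
eigenvalues of the differential operator.

The problem of mean convergence asks for which $p$ an orthogonal expansion
converges in $L^p$. M.~Riesz \cite{Ri} solved it for trigonometric series.
Pollard \cite{Po} solved it for Jacobi series, up to the endpoints, which were
settled by Newman and Rudin \cite{NR}. Barcel\'o and C\'ordoba \cite{BC} found
the range $4/3<p<4$ for spherical Bessel functions and transferred it to the
classical prolates. Bessel series of general order were studied by Varona, both
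in $L^p(0,\infty)$ \cite{Va1} and with a weight \cite{Va2}. For the two families
above the answer is the main result of Boulsane, Jaming and Souabni.

\begin{maintheorem}[\cite{BJS}]
Let $\alpha>-1/2$, $c>0$ and $1<p<\infty$.
\begin{itemize}
\item Let $p_0=2-\frac1{\alpha+3/2}$ and $p_0'=2+\frac1{\alpha+1/2}$. Each
operator
\[
\Psi_N^{(\alpha)}f=\sum_{n=0}^N
\scal{f,\Psi_{n,c}^{(\alpha)}}_{L^2(I,\omega_\alpha)}\Psi_{n,c}^{(\alpha)}
\]
is bounded on $L^p(I,\omega_\alpha)$. One has $\Psi_N^{(\alpha)}f\to f$ in
$L^p(I,\omega_\alpha)$ for all $f\in L^p(I,\omega_\alpha)$ if and only if
$p_0<p<p_0'$.
\item Each operator
\[
\Psi_N^{(\alpha)}f=\sum_{n=0}^N
\scal{f,\psi_{n,c}^{(\alpha)}}_{L^2(0,\infty)}\psi_{n,c}^{(\alpha)}
\]
is bounded on $L^p(0,\infty)$. One has $\Psi_N^{(\alpha)}f\to f$ in
$L^p(0,\infty)$ for all $f\in B_{c,p}^\alpha$ if and only if $4/3<p<4$.
\end{itemize}
\end{maintheorem}

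The proof in \cite{BJS} develops that of \cite{BC}. The prolates are expanded in
a Jacobi or Bessel basis $(\ffi_k)$, and the coefficients are estimated from a
three-term recurrence. The difference of the two summation kernels is then split
into six pieces. Two of these require bounds for the shifted kernels
$\sum_n\ffi_n(x)\ffi_{n+1}(y)$, obtained by a separate computation for each
family. We know of no other proof. The later papers on almost everywhere
convergence \cite{JS} and on Bochner--Riesz means \cite{BS} use estimates from
\cite{BJS}.

We keep the idea of comparing with $(\ffi_k)$, but we estimate the difference of
the partial sums \emph{from $L^2$ to $L^p$}. This can be done with Parseval's
identity, and the only property of the potential $c^2x^2$ that matters is that it
is bounded. Such an estimate is sufficient, because
$L^p(I,\omega_\alpha)\subset L^2$ for $p\geq2$, while
$B_{c,p}^\alpha\subset L^2$ for $p\leq2$; duality gives the other exponents.
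The recurrences, the splitting, the shifted kernels and the sharp asymptotics of
$\norm{\ffi_k}_p$ are no longer needed. The abstract transference theorem of
\cite{BJS} is replaced by Theorem~\ref{th:gen}, which has different hypotheses.

The gap estimate behind Theorem~\ref{th:gen} is an elementary, one-vector form of
the $\sin\theta$ theorem of Davis and Kahan \cite{DK}. Comparing the expansions
attached to an operator and to a perturbation of it is the classical subject of
equiconvergence. See Djakov and Mityagin \cite{DM} for estimates between
different Lebesgue spaces in the case of Hill operators, and Gigante and
Jotsaroop \cite{GJ} for pointwise results on perturbed Jacobi operators.

Apart from the definitions above and textbook material, we quote two results: the
Pollard--Newman--Rudin theorem and the uniform pointwise bounds \eqref{eq:unif}
for Bessel functions. Both are also quoted in \cite{BJS}. The mean convergence of
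Bessel series is proved here, with Minkowski's inequality in place of $A_p$
theory.

Section~\ref{sec:gen} contains the comparison principle and
Section~\ref{sec:lem} three short lemmas. The weighted prolates are treated in
Section~\ref{sec:w} and the circular ones in Section~\ref{sec:c}.

\section{The general principle}\label{sec:gen}

\subsection{Setting and statement}

All our bases and kernels are real, so we may work with real-valued functions. We
write $p'=p/(p-1)$. The constants implied by $\lesssim$ may depend on the fixed
data, such as $\alpha$, $c$ and $p$, but not on indices, variables or the
function $f$.

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space and $H$ a closed subspace
of $L^2(\mu)$. Let $(\ffi_k)_{k\geq0}$ and $(\psi_n)_{n\geq0}$ be orthonormal
bases of $H$, and put
\[
\Phi_Nf=\sum_{k=0}^N\scal{f,\ffi_k}\ffi_k,\qquad
\Psi_Nf=\sum_{n=0}^N\scal{f,\psi_n}\psi_n .
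\]
For a given $p\in(1,\infty)$ we consider two conditions.
\begin{itemize}
\item[$(L)$] $\norm{\ffi_k}_p\lesssim\sqrt{k+1}$ for all $k\geq0$.
\item[$(P)$] There is a constant $A$ such that, for all $k\geq0$,
\[
\sum_{n\geq0}(n^2-k^2)^2\scal{\ffi_k,\psi_n}^2\leq A^2 .
\]
\end{itemize}

\begin{theorem}\label{th:gen}
If $(L)$ and $(P)$ hold, then every $\psi_n$ belongs to $L^p(\mu)$ and
\[
\norm{\Psi_Nf-\Phi_Nf}_p\lesssim(N+1)^{-1/4}\norm f_2,
\qquad f\in L^2(\mu),\ N\geq0 .
\]
\end{theorem}

For the proof, put $D=\Psi_N-\Phi_N$ and $m=N+\frac12$.

\subsection{Step 1: One basis vector}

Expanding $\ffi_k$ in the basis $(\psi_n)$ gives
\[
D\ffi_k=\sum_{n<m}\scal{\ffi_k,\psi_n}\psi_n\quad\text{if }k>m,\qquad
D\ffi_k=-\sum_{n>m}\scal{\ffi_k,\psi_n}\psi_n\quad\text{if }k<m.
\]
In both sums $m$ lies between $k$ and $n$, so $|n^2-k^2|\geq|m^2-k^2|$.
By Parseval's identity and $(P)$,
\begin{equation}\label{eq:gap}
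\norm{D\ffi_k}_2\leq\frac{A}{|k-m|\,(k+m)} .
\end{equation}

\subsection{Step 2: Summation}

Since $D$ is self-adjoint with range in $H$, we have
$Df=\sum_k\scal{f,D\ffi_k}\ffi_k$ in $L^2(\mu)$. Note that $k+1\leq2(k+m)$ and
$k+m\geq\max(m,|k-m|)$. Hence $(L)$ and \eqref{eq:gap} give
\[
\sum_{k\geq0}|\scal{f,D\ffi_k}|\norm{\ffi_k}_p
\lesssim\sum_{k\geq0}\frac{\norm f_2}{|k-m|\sqrt{k+m}}
\leq\frac{\norm f_2}{m^{1/4}}\sum_{k\geq0}\frac1{|k-m|^{5/4}} .
\]
The last sum is at most $2\sum_{j\geq0}(j+\frac12)^{-5/4}$. So the series for
$Df$ converges absolutely in $L^p(\mu)$ and satisfies the stated bound. Finally,
$\psi_N=D\psi_N+\Phi_N\psi_N\in L^p(\mu)$. \qed

\section{Preliminaries and technical lemmas}\label{sec:lem}

\subsection{Condition $(P)$}

\begin{lemma}\label{lem:P}
Let $\LL$ and $V$ be self-adjoint operators on $H$, with $V$ bounded. Assume that
$\LL\ffi_k=\lambda_k\ffi_k$, where $\lambda_n-\lambda_k\geq n^2-k^2$ for $n>k$,
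and that $(\LL+V)\psi_n=\chi_n\psi_n$, where $\chi_0\leq\chi_1\leq\cdots$.
Then $(P)$ holds with $A=2\norm V$.
\end{lemma}

\begin{proof}
The min-max principle gives $|\chi_n-\lambda_n|\leq\norm V$. From
$\chi_n\scal{\ffi_k,\psi_n}=\scal{(\LL+V)\ffi_k,\psi_n}$ we get
\[
(\lambda_n-\lambda_k)\scal{\ffi_k,\psi_n}
=\scal{V\ffi_k,\psi_n}+(\lambda_n-\chi_n)\scal{\ffi_k,\psi_n}.
\]
As a sequence in $n$, each term on the right has $\ell^2$ norm at most $\norm V$.
\end{proof}

\subsection{A criterion for mean convergence}

Suppose that every $\psi_n$ lies in all the spaces $L^p(\mu)$, $1<p<\infty$. By
H\"older's inequality, each $\Psi_N$ is then bounded on each of them. Put
\[
U(\psi)=\Big\{p\in(1,\infty):\ \sup_N\norm{\Psi_N}_{p\to p}<\infty\Big\},
\]
and define $U(\ffi)$ in the same way. By duality and the Riesz--Thorin theorem,
\begin{equation}\label{eq:U}
U(\psi)\text{ is an interval that contains $2$ and is stable under }p\mapsto p'.
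\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem:conv}
Suppose moreover that $U(\psi)$ is open and that the orthogonal projection $M$
onto $H$ extends boundedly to $L^p(\mu)$ for all $1<p<\infty$. Then
$\Psi_Nf\to f$ in $L^p(\mu)$ for all $f\in M(L^p(\mu))$ if and only if
$p\in U(\psi)$.
\end{lemma}

\begin{proof}
As $\Psi_N=\Psi_NM$, the convergence in question means that $\Psi_Nf\to Mf$ for
all $f\in L^p$. This implies $p\in U(\psi)$ by the Banach--Steinhaus theorem.
Conversely, let $p\in U(\psi)$, the case $p=2$ being clear. Choose $q\in U(\psi)$
with $p$ strictly between $2$ and $q$. For $f\in L^2\cap L^q$, the sequence
$\Psi_Nf-Mf$ tends to $0$ in $L^2$ and is bounded in $L^q$. It therefore tends to
$0$ in $L^p$, by H\"older's inequality. Density and uniform boundedness extend
this to all $f\in L^p$.
\end{proof}

\subsection{The Hilbert transform}

For smooth functions $u,v$ on $(0,\infty)$, let
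\[
Q[v,u](x,y)=\frac{x\,v(x)u(y)-y\,u(x)v(y)}{x^2-y^2}.
\]
This kernel is locally bounded. We use the same symbol for the integral operator
that it defines on $C_c^\infty(0,\infty)$. Part (ii) below is proved by the
classical device for power weights \cite{HL,St}.

\begin{lemma}\label{lem:hilb}
\textup{(i)} If $u$ and $v$ are bounded, then $Q[v,u]$ is bounded on
$L^p(0,\infty)$ for $1<p<\infty$.

\textup{(ii)} Let $w(x)=W(|x-a|)$, where $a\in\R$, $W$ is positive and
nondecreasing on $[0,\infty)$, and $s^{-1/4}W(s)$ is nonincreasing. If
$|v|\leq w$, $|u|\leq1/w$ and $4/3<p<4$, then
$\norm{Q[v,u]}_{p\to p}$ is bounded by a constant that depends only on $p$.
\end{lemma}

\begin{proof}
By M.~Riesz's theorem, the operator
\[
Sf(x)=\mathrm{p.v.}\int_0^\infty\frac{x\,f(y)}{x^2-y^2}\dd y
=\frac12\,\mathrm{p.v.}\int_\R\frac{f(|y|)}{x-y}\dd y
\]
is bounded on $L^p(0,\infty)$ for $1<p<\infty$. With $Tf=v\,S(uf)$ we have
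$Q[v,u]=T+T^*$, which proves (i).

For (ii) it suffices to bound $f\mapsto w\,S(f/w)$ on $L^p$ for $p>4/3$, since
this bounds $T$ for $p>4/3$ and $T^*$ for $p<4$. Write $y-a=\tau(x-a)$. The two
monotonicity assumptions say that $w(x)/w(y)$ lies between $1$ and
$|\tau|^{-1/4}$. Also $x/|x^2-y^2|\leq1/|x-y|$. Extending $f$ by zero, we obtain
\[
\big|w(x)S(f/w)(x)-Sf(x)\big|
\leq\int_\R\frac{\big||\tau|^{-1/4}-1\big|}{|1-\tau|}\,
\big|f\big(a+\tau(x-a)\big)\big|\dd\tau .
\]
By Minkowski's inequality, the $L^p$ norm of the right-hand side is at most
\[
\norm f_p\int_\R\frac{\big||\tau|^{-1/4}-1\big|}{|1-\tau|}\,|\tau|^{-1/p}\dd\tau .
\]
The integrand is bounded near $1$, is $O(|\tau|^{-1-1/p})$ at infinity, and is
$O(|\tau|^{-1/4-1/p})$ near $0$. So the integral is finite for $p>4/3$.
\end{proof}

\section{Application to weighted prolates}\label{sec:w}

\subsection{Facts about Jacobi polynomials}

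Take $H=L^2(I,\omega_\alpha)$ and $\psi_n=\Psi_{n,c}^{(\alpha)}$, and let $\ffi_k$
be the Jacobi polynomial $P_k^{(\alpha,\alpha)}$ normalized in $H$. We use three
classical facts.
\begin{enumerate}
\item[(a)] The operator \eqref{eq:SLw} is $\LL+c^2x^2$, where $\LL$ is the
self-adjoint operator with $\LL\ffi_k=k(k+2\alpha+1)\ffi_k$; see \cite{WZ}.
\item[(b)] $\norm{\ffi_k}_\infty\lesssim(k+1)^{\alpha+1/2}$; see
\cite[(4.3.3) and Theorem 7.32.1]{Sz}.
\item[(c)] $U(\ffi)=(p_0,p_0')$. This is the theorem of Pollard \cite{Po} and
Newman--Rudin \cite{NR}.
\end{enumerate}

\subsection{Conclusion}

The $\psi_n$ are bounded and the measure is finite, so each $\Psi_N$ is bounded
on every $L^p(I,\omega_\alpha)$. Condition $(P)$ follows from (a) and
Lemma~\ref{lem:P}. Let $2\leq p\leq p_0'$, so that
$1-\frac2p\leq\frac1{2\alpha+2}$. Then (b) gives $(L)$:
\[
\norm{\ffi_k}_p\leq\norm{\ffi_k}_\infty^{1-2/p}
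\lesssim(k+1)^{\frac{\alpha+1/2}{2\alpha+2}}\leq\sqrt{k+1}.
\]
Since $\norm f_2\lesssim\norm f_p$, Theorem~\ref{th:gen} yields
\[
\norm{\Psi_N-\Phi_N}_{p\to p}\lesssim(N+1)^{-1/4},\qquad2\leq p\leq p_0' .
\]
By (c), $U(\psi)$ thus contains $[2,p_0')$ but not $p_0'$, and \eqref{eq:U} forces
$U(\psi)=(p_0,p_0')$. Lemma~\ref{lem:conv}, with $M$ the identity, gives the first
part of the Theorem. \qed

\section{Application to circular prolates}\label{sec:c}

The dilation $f\mapsto c^{-1/2}f(\cdot/c)$ is unitary on $L^2(0,\infty)$, is a
multiple of an isometry on $L^p(0,\infty)$, and maps $B_{c,p}^\alpha$ onto
$B_{1,p}^\alpha$. We may therefore work with
\[
H=B_{1,2}^\alpha,\qquad\psi_n=\hh\theta_n,\qquad M=\hh\mathbf 1_{(0,1)}\hh .
\]
The parameter $c$ now appears only in the potential of \eqref{eq:SLc}.

\subsection{Facts about Bessel functions}

Put $u_\nu(x)=\sqrt x\,J_\nu(x)$ and $v_\nu(x)=-\sqrt x\,J_\nu'(x)$. For each
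$\nu>-1/2$ the function $u_\nu$ is bounded on $(0,\infty)$. In particular, $\hh$
maps $L^1$ to $L^\infty$. The usual relations \cite[\S10.6]{NIST} read
\begin{equation}\label{eq:rec}
u_{\nu+1}=\frac\nu x\,u_\nu+v_\nu,\qquad u_{\nu-1}=\frac\nu x\,u_\nu-v_\nu .
\end{equation}
We quote the following bounds, uniform in $\nu\geq1$ and $x>0$ (see
\cite{BC,Va2} and \cite[\S10.20]{NIST}):
\begin{equation}\label{eq:unif}
|u_\nu(x)|\lesssim\Big(\frac{|x-\nu|+\nu^{1/3}}x\Big)^{-1/4},\qquad
|v_\nu(x)|\lesssim\Big(\frac{|x-\nu|+\nu^{1/3}}x\Big)^{1/4}.
\end{equation}
For $\nu\geq4$ they imply
\begin{equation}\label{eq:w}
|u_\nu|\lesssim\frac1{w_\nu},\quad|v_\nu|\lesssim w_\nu,\quad\text{where }
w_\nu(x)=\min\Big(1,\frac{|x-\nu|+\nu^{1/3}}\nu\Big)^{1/4}.
\end{equation}
Indeed, for $x\geq\nu/2$ the fraction in \eqref{eq:unif} is comparable to
$w_\nu^4$. For $x\leq\nu/2$, the weight $w_\nu$ is comparable to $1$, the functions
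$u_\nu$ and $u_{\nu\pm1}$ are $O(1)$ by \eqref{eq:unif}, and
$2v_\nu=u_{\nu+1}-u_{\nu-1}$.

We also need Debye's formula \cite[\S10.19(ii)]{NIST}: for fixed $t>1$ and
$\nu\to\infty$,
\begin{equation}\label{eq:debye}
\sqrt\nu\,J_\nu(\nu t)=\sqrt{2/\pi}\,(t^2-1)^{-1/4}
\cos\big(\nu\xi(t)-\pi/4\big)+o(1),
\end{equation}
where $\xi(t)=\sqrt{t^2-1}-\arccos(1/t)$.

\subsection{Conditions $(P)$ and $(L)$}\label{sec:PL}

Let $\nu_k=2k+\alpha+1$. The functions
$Z_k(x)=\sqrt{2\nu_k}\,x^{\alpha+1/2}P_k^{(\alpha,0)}(1-2x^2)$ form an orthonormal
basis of $L^2(0,1)$. The operator \eqref{eq:SLc} is $\LL+c^2x^2$, where $\LL$ is
the self-adjoint operator with $\LL Z_k=(\nu_k^2-\frac14)Z_k$. Extended by zero,
the $Z_k$ have as Hankel transforms the spherical Bessel functions
\[
\ffi_k(x)=\hh Z_k(x)=\sqrt{2\nu_k}\,\frac{u_{\nu_k}(x)}x .
\]
See \cite{Sl} for these formulas. Lemma~\ref{lem:P} gives $(P)$ for the bases
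$(Z_k)$ and $(\theta_n)$. Since $\hh$ is unitary, $(P)$ also holds for the bases
$(\ffi_k)$ and $(\psi_n)$ of $H$.

Let $1<p\leq2$. On $(0,2\nu_k)$ we use H\"older's inequality and
$\norm{\ffi_k}_2=1$. On $(2\nu_k,\infty)$ we use $|u_{\nu_k}|\lesssim1$. This
gives $(L)$:
\[
\norm{\ffi_k}_p\lesssim\nu_k^{1/p-1/2}
+\sqrt{\nu_k}\,\Big(\int_{2\nu_k}^\infty\frac{\mathrm dx}{x^p}\Big)^{1/p}
\lesssim\nu_k^{1/p-1/2}\lesssim\sqrt{k+1}.
\]
So Theorem~\ref{th:gen} applies for $1<p\leq2$. The functions $\ffi_k$ and
$\psi_n$ are also bounded, being Hankel transforms of integrable functions. Hence
they lie in $L^p$, and $\Phi_N$, $\Psi_N$ are bounded on $L^p$, for all
$1<p<\infty$.

The inequality $\norm{Mf}_2=\norm{\hh f}_{L^2(0,1)}\lesssim\norm f_p$ holds for
$p=1$ and $p=2$, and so for $1\leq p\leq2$. As $\Psi_N-\Phi_N=(\Psi_N-\Phi_N)M$,
Theorem~\ref{th:gen} gives
\begin{equation}\label{eq:equi}
\norm{\Psi_N-\Phi_N}_{p\to p}\lesssim(N+1)^{-1/4}
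\end{equation}
for $1<p\leq2$, and by duality for all $1<p<\infty$.

\subsection{The projections on spherical Bessel functions}

The next proposition is known; see \cite{BC,Va1,BJS}, and \cite{JS} for the
assertion on $M$. The kernel identity in its proof is that of \cite{BC,Va2}. The
use of a single term of the series at the endpoint goes back to \cite{NR}.

\begin{proposition}\label{prop:bessel}
The projection $M$ is bounded on $L^p(0,\infty)$ for $1<p<\infty$, and
$U(\ffi)=(4/3,4)$.
\end{proposition}

\begin{proof}
Let $K_\nu=Q[u_{\nu+1},u_\nu]$. By Lommel's integral \cite[(10.22.4)]{NIST}, the
kernel of $M$ is
\[
\int_0^1u_\alpha(xt)u_\alpha(yt)\dd t=K_\alpha(x,y).
\]
The first assertion thus follows from Lemma~\ref{lem:hilb}(i).

Since $Q$ is bilinear and $Q[u/x,u]=0$, the relations \eqref{eq:rec} give
$K_\nu=Q[v_\nu,u_\nu]=-Q[u_{\nu-1},u_\nu]$. Therefore
\[
K_{\nu-1}-K_{\nu+1}=Q[u_\nu,u_{\nu-1}+u_{\nu+1}]=2\nu\,Q[u_\nu,u_\nu/x]
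=2\nu\,\frac{u_\nu(x)u_\nu(y)}{xy}.
\]
For $\nu=\nu_k$ this is $\ffi_k(x)\ffi_k(y)$. Summing over $k\leq N$, we get
\[
\Phi_N=M-Q[v_\nu,u_\nu],\qquad\nu=\alpha+2N+2 .
\]
Lemma~\ref{lem:hilb}(ii) applies to the weight $w_\nu$ of \eqref{eq:w}, with
$a=\nu$. It shows that $(4/3,4)\subset U(\ffi)$.

By \eqref{eq:U}, it remains to prove that $4\notin U(\ffi)$. Put
$g_k(t)=\sqrt{\nu_k}\,\ffi_k(\nu_kt)$, so that
\[
\norm{\Phi_k-\Phi_{k-1}}_{4\to4}=\norm{\ffi_k}_4\norm{\ffi_k}_{4/3}
=\norm{g_k}_4\norm{g_k}_{4/3}.
\]
Let $E\subset(1,\infty)$ be a compact interval. On $E$ the $g_k$ are uniformly
bounded, by \eqref{eq:unif}, and \eqref{eq:debye} gives, pointwise,
\[
g_k^2=\rho\,\big(1+\sin(2\nu_k\xi)\big)+o(1),\qquad
\rho(t)=\frac2{\pi t\sqrt{t^2-1}} .
\]
Since $\xi'>0$, the Riemann--Lebesgue lemma and dominated convergence show that
$g_k^2\to\rho$ weakly in $L^2(E)$. Hence $\liminf\norm{g_k}_4^4\geq\int_E\rho^2$.
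As $E$ is arbitrary and $\int_1^2\rho^2=\infty$, it follows that
$\norm{g_k}_4\to\infty$. On the other hand,
$\norm{g_k}_{4/3}^{4/3}\gtrsim\int_2^3g_k^2\to\int_2^3\rho>0$. Thus
$\norm{\Phi_k-\Phi_{k-1}}_{4\to4}\to\infty$.
\end{proof}

\subsection{The Paley--Wiener space}

We still have to check that the distributional definition of $B_{1,p}^\alpha$
describes the range of $M$. Let $\mathcal S_\alpha$ be the space of smooth
functions $g$ on $(0,\infty)$ for which all the seminorms
\[
\sup_{x>0}\Big|x^j\Big(\frac1x\frac{\mathrm d}{\mathrm dx}\Big)^\ell
\big(x^{-\alpha-1/2}g(x)\big)\Big|,\qquad j,\ell\geq0,
\]
are finite. It embeds continuously in every $L^q(0,\infty)$, and $\hh$ is a
continuous automorphism of it \cite{Ze}. For $f\in L^p$, the distribution $\hh f$
is $g\mapsto\scal{f,\hh g}$. Thus $f\in B_{1,p}^\alpha$ means that
$\scal{f,\hh g}=0$ for all $g\in C_c^\infty(1,\infty)$. By a smooth cut-off at
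infinity, this then holds for all $g\in\mathcal S_\alpha$ that vanish near
$[0,1]$.

\begin{lemma}\label{lem:PW}
For $1<p<\infty$, $B_{1,p}^\alpha=M(L^p(0,\infty))$.
\end{lemma}

\begin{proof}
If $f\in L^p$ and $g\in C_c^\infty(1,\infty)$, then
$\scal{Mf,\hh g}=\scal{f,M\hh g}=0$. So $Mf\in B_{1,p}^\alpha$.

Conversely, let $f\in B_{1,p}^\alpha$ and $h\in C_c^\infty(0,\infty)$. The operator
$M_r=\hh\mathbf 1_{(0,r)}\hh$ is the conjugate of $M$ by the dilation of ratio $r$.
Hence $r\mapsto M_rh$ is continuous with values in $L^{p'}\cap L^2$. For
$\eta\in C_c^\infty(1,\infty)$, the function $\int\eta(r)(h-M_rh)\dd r$ has Hankel
transform $\hh h(t)\int_0^t\eta(r)\dd r$, which lies in $\mathcal S_\alpha$ and
vanishes near $[0,1]$. Therefore $\int\eta(r)\scal{f,h-M_rh}\dd r=0$. As $\eta$ is
arbitrary, the continuous function $r\mapsto\scal{f,h-M_rh}$ vanishes for $r>1$,
and so at $r=1$. This says that $\scal{f-Mf,h}=0$ for all $h$, that is, $f=Mf$.
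\end{proof}

\subsection{Conclusion}

We saw in Section~\ref{sec:PL} that each $\Psi_N$ is bounded on $L^p(0,\infty)$ for
$1<p<\infty$. By \eqref{eq:equi} and Proposition~\ref{prop:bessel},
$U(\psi)=U(\ffi)=(4/3,4)$. Lemmas~\ref{lem:conv} and~\ref{lem:PW} now show that
$\Psi_Nf\to f$ in $L^p(0,\infty)$ for all $f\in B_{1,p}^\alpha$ if and only if
$4/3<p<4$. Undoing the dilation gives the second part of the Theorem. \qed

\end{document}
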